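\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\w}{\omega}
\newcommand{\PN}{\mathrm{P}(\w)}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\les}{\le^*}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmA}{Theorem~\ref{thm:one}}
\newtheorem*{thmB}{Theorem~\ref{thm:two}}
\newtheorem*{corC}{Corollary~\ref{cor:all}}
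\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Trees, scales and productively Scheepers sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E17, 03E50}
\keywords{scales, products, Aronszajn trees, ultrafilters, Menger, Scheepers}

\begin{document}

\begin{abstract}
We study products of sets of reals whose finite subsets omit long intervals along ultrafilters, and we construct such sets from Aronszajn trees. Assuming the Continuum Hypothesis, we obtain a productively Scheepers set that is not productively Menger, and a set that is productively $U$-Menger for every ultrafilter $U$ but not productively Scheepers. This answers two questions of K\l ad\'z-Duda, Szewczak and Zdomskyy. Under the same hypothesis, we characterize productively Menger sets of reals by a separation property and deduce that they are productively Scheepers. We also obtain a Scheepers set that is not $U$-Menger for any ultrafilter $U$.
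\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff, and all ultrafilters are nonprincipal ultrafilters on $\w$. Given open covers $\cU_0,\cU_1,\dotsc$ of a space and finite families $\cV_n\sub\cU_n$, call $\{n: z\in\bigcup\cV_n\}$ the \emph{trace} of a point $z$. Let $U$ be an ultrafilter. A space has one of the properties below if, for every sequence of its open covers, the finite families can be chosen as indicated.
\begin{description}
\item[Menger] all traces are infinite.
\item[Scheepers] all finite intersections of traces are infinite.
\item[$U$-Menger] all traces belong to $U$.
\item[Hurewicz] all traces are cofinite.
\end{description}
Thus,
\[
\text{Hurewicz}\longrightarrow U\text{-Menger}\longrightarrow\text{Scheepers}\longrightarrow\text{Menger}.
\]
The Hurewicz, Scheepers and Menger properties come from the top row of the Scheepers diagram~\cite{coc1,coc2}. For the $U$-Menger property, see~\cite{ST}. A space is \emph{Rothberger} if from every sequence of its open covers one can pick one member of each cover and obtain a cover.

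A \emph{set of reals} is a space that embeds into the Cantor space $\PN$. We write $\Fin$ and $\roth$ for the families of finite and of infinite subsets of $\w$, and we view $\roth$ as a subspace of $\w^\w$ via increasing enumerations. The relations $\les$, $\as$ and $=^*$ allow finitely many exceptions. A subset of $\w^\w$ is \emph{dominating} if it is $\les$-cofinal. The Menger property passes to closed subspaces, continuous images, countable unions and products with $\sigma$-compact spaces. No dominating set is a continuous image of a Menger space~\cite{Hur}.

Let $\mathbf P$ be one of the above properties. A space is \emph{productively $\mathbf P$} in a class of spaces if its product with each member of the class that has $\mathbf P$ again has $\mathbf P$. Nontrivial examples arise by adding $\Fin$ to a scale~\cite{MTZ,ST}. Implications between covering properties say little about the corresponding productive properties. Assuming $\fb=\fd$, Szewczak and Tsaban~\cite{ST} proved that productively Menger sets of reals are productively Hurewicz. Under the same assumption, K\l ad\'z-Duda, Szewczak and Zdomskyy~\cite{KSZ} obtained this conclusion for productively Scheepers sets. Repov\v s and Zdomskyy~\cite{RZ} showed that, in the Laver model, all Hurewicz sets of reals are productively Menger and productively Hurewicz. These results do not compare the productive versions of the Scheepers and Menger properties with each other.

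\begin{prob}[{K\l ad\'z-Duda--Szewczak--Zdomskyy~\cite[Problem~6.2]{KSZ}}]\label{prb}
Is it consistent that there is a space which is
\begin{enumerate}
\item productively $U$-Menger for all ultrafilters $U$, but not productively Scheepers?
\item productively Scheepers, but not productively $U$-Menger for some ultrafilter $U$?
\item productively Menger, but not productively Scheepers?
\item productively Scheepers, but not productively Menger?
\end{enumerate}
\end{prob}

We answer questions (4) and (1) in the affirmative.

\begin{thmA}
Assume $\CH$. There is a set of reals that is productively Scheepers in the class of all spaces, and whose product with some Rothberger set of reals is not Menger.
\end{thmA}

\begin{thmB}
Assume $\CH$. There is a set of reals that is productively $U$-Menger in the class of all spaces for every ultrafilter $U$, and whose product with some Scheepers set of reals is not Menger.
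\end{thmB}

The answers therefore hold in every class of spaces that contains the sets of reals.

Our starting point is an idea of Pawlikowski, Szewczak and Zdomskyy~\cite{PSZ}. They call a set $X\sub\roth$ of cardinality at least $\kappa$ \emph{$\kappa$-fin-unbounded} if, for every $d\in\roth$, one can discard fewer than $\kappa$ points of $X$ so that the union of any finitely many remaining points is disjoint from infinitely many intervals $[d(n),d(n+1))$. They treat products by covering finite sets of the remaining points simultaneously, and by absorbing the discarded points in countably many rounds. We follow this scheme, but we also prescribe, by an ultrafilter, \emph{where} the intervals are omitted. The hypotheses that lead to the two theorems above differ only in the order of two quantifiers (Theorem~\ref{thm:prod}).

The closest earlier counterexample is based on a construction of Repov\v s and Zdomskyy~\cite{RZ}; see~\cite[Theorem~5.8]{PSZ}. There, a tower is made Menger by adding Cohen reals, and the other factor is a sparse perturbation of the tower. We use the same perturbation. That tower is Menger in all finite powers, so it cannot distinguish the Scheepers property from the Menger property. We replace it by a family indexed by an Aronszajn tree, in which only chains can be close to each other along an ultrafilter. Aronszajn trees were used earlier to construct sets with covering properties, notably by Todor\v cevi\'c in~\cite{GM}.

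In Section~\ref{sec:CH} we prove that, under $\CH$, the separations in (2) and (3) do not occur among sets of reals. All four statements are then decided in this setting.

\begin{corC}
Assume $\CH$. In the class of sets of reals, productively Menger sets are productively Scheepers, and productively Scheepers sets are productively $U$-Menger for all ultrafilters $U$. Neither implication can be reversed.
\end{corC}

We do not determine whether (2) or (3) holds in some other model.

\section{Products of thin sets}

A set $x\sub\w$ \emph{omits} an interval $[a,b)=\{i:a\le i<b\}$ if it is disjoint from it. A statement holds \emph{for $U$-many $n$} if the set of numbers $n$ that satisfy it belongs to $U$.

\begin{defn}
Let $U$ be an ultrafilter and $h\in\w^\w$. A set $X\sub\PN$ is \emph{$(U,h)$-thin} if, for every $g\in\w^\w$, all but countably many $x\in X$ omit $[h(n),g(n))$ for $U$-many $n$.
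\end{defn}

Since $U$ is closed under finite intersections, any finitely many nonexceptional points omit these intervals simultaneously. It follows that an uncountable $(U,h)$-thin subset of $\roth$ is $\w_1$-fin-unbounded.

\begin{thm}\label{thm:prod}
Let $X\sub\PN$. The following assertions hold in the class of all spaces.
\begin{enumerate}
\item If $X$ is $(U,h)$-thin for some $h$, then $X\cup\Fin$ is productively $U$-Menger.
\item If there is a function $h$ such that $X$ is $(U,h)$-thin for all ultrafilters $U$, then $X\cup\Fin$ is productively Scheepers.
\end{enumerate}
\end{thm}

Part (1) is a variant of a result of Szewczak and Tsaban on $U$-scales~\cite{ST}. The recursion in the proof is adapted from~\cite[Lemma~2.8]{PSZ}. We need the following standard consequence of compactness.

\begin{lem}\label{lem:tube}
Let $L_0,L_1,\dotsc$ be compact subsets of a set $Z\sub\PN$, let $Y$ be a Scheepers space, and let $\cU_0,\cU_1,\dotsc$ be open covers of $Z\x Y$. There are finite families $\cV_n\sub\cU_n$, sets $W_n\sub Y$, a function $g\in\w^\w$ and an ultrafilter $U$ such that:
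\begin{enumerate}
\item each point of $Y$ belongs to $W_n$ for $U$-many $n$;
\item if $z\in Z$ and $z\cap g(n)=z'\cap g(n)$ for some $z'\in L_n$, then $\{z\}\x W_n\sub\bigcup\cV_n$.
\end{enumerate}
If $Y$ is $U$-Menger for a given ultrafilter $U$, then this ultrafilter can be used.
\end{lem}

\begin{proof}
Fix $n$. Let $N_m$ be the set of points of $Z$ that agree below $m$ with a point of $L_n$. By compactness, every $y\in Y$ has an open neighborhood $V$ such that, for some $m$, the set $N_m\x V$ is covered by a finite subfamily of $\cU_n$. These neighborhoods form an open cover of $Y$.

Apply the covering property of $Y$ to the resulting sequence of covers. Let $W_n$ be the union of the neighborhoods selected from the $n$-th cover. Let $\cV_n$ be the union of the associated finite families, and let $g(n)$ bound the associated numbers $m$. Then (2) holds. All finite intersections of the sets $\{n:y\in W_n\}$ are infinite, so some ultrafilter contains all of these sets. In the $U$-Menger case, we make the selection so that they belong to $U$.
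\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Put $Z:=X\cup\Fin$. Let $Y$ be $U$-Menger in case (1) and Scheepers in case (2), and let $\cU_0,\cU_1,\dotsc$ be open covers of $Z\x Y$. We define countable sets $A_0\sub A_1\sub\dotsb\sub Z$, beginning with $A_0:=\Fin$.

Given $A_j$, write it as an increasing union of finite sets $A_{j,n}$. Apply Lemma~\ref{lem:tube} to the finite sets
\[
L_n:=A_{j,n}\cup\{z: z\sub h(n)\},
\]
and obtain $\cV^j_n$, $W^j_n$, $g_j$ and $U_j$. In case (1), take $U_j=U$. In both cases $X$ is $(U_j,h)$-thin. Hence there is a countable set $A_{j+1}$ with $A_j\sub A_{j+1}\sub Z$ such that each $z\in Z\sm A_{j+1}$ omits $[h(n),g_j(n))$ for $U_j$-many $n$. For these $z$ and $n$, we have $z\cap g_j(n)\in L_n$. Also, each point of $A_j$ is in $L_n$ for all but finitely many $n$. Thus, by Lemma~\ref{lem:tube},
\begin{equation}\label{eq:round}
\text{if }(z,y)\in Z\x Y\text{ and }z\notin A_{j+1}\sm A_j,\text{ then }(z,y)\in\textstyle\bigcup\cV_n^j\text{ for $U_j$-many }n.
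\end{equation}

Let $\cV_n:=\bigcup_{j\le n}\cV_n^j$, and let $F\sub Z\x Y$ be finite. The sets $A_{j+1}\sm A_j$ are pairwise disjoint, so one of them misses the projection of $F$ to $Z$. For this $j$, condition~\eqref{eq:round} gives $F\sub\bigcup\cV_n$ for $U_j$-many $n$. This proves both assertions.
\end{proof}

\section{Towers indexed by Aronszajn trees}

Fix an Aronszajn tree $T$, that is, a tree of height $\w_1$ with countable levels $T_\alpha$ and no uncountable chains. We require that $T$ has a single root, that every node has at least two immediate successors, and that nodes on limit levels are determined by their predecessors. Such trees exist in $\ZFC$; see~\cite[Chapter~9]{Jech}. For $t\in T_\alpha$ and $\beta\le\alpha$, let $t|\beta$ be the node of $T_\beta$ that is below or equal to $t$. Two distinct nodes with the same immediate predecessor are \emph{siblings}. Any two incomparable nodes extend a pair of siblings.

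\begin{lem}\label{lem:sib}
Let $S\sub T$ be uncountable and downward closed. Then $S\cap T_{\gamma+1}$ contains a pair of siblings for uncountably many $\gamma$.
\end{lem}

\begin{proof}
Otherwise, there is $\beta<\w_1$ such that $S$ contains no siblings above level $\beta$. Some node of $T_\beta$ has uncountably many extensions in $S$. Two incomparable ones would extend siblings that belong to $S$ and lie above level $\beta$. Thus these extensions form an uncountable chain, a contradiction.
\end{proof}

\begin{defn}
A \emph{$T$-tower} is a family $\langle y_t:t\in T\rangle$ in $\roth$ such that $y_t\as y_s$ whenever $s<t$, and $y_t\cap y_{t'}=\emptyset$ whenever $t$ and $t'$ are siblings. Its \emph{$T$-tower set} is
\[
Y:=\{y\sub\w: y=^*y_t\text{ for some }t\in T\}.
\]
\end{defn}

In a $T$-tower, the sets attached to incomparable nodes have finite intersection. By a \emph{scale} we mean a dominating, $\les$-increasing sequence $\langle g_\beta:\beta<\w_1\rangle$ of increasing functions such that $g_\beta(n)>n$ for all $\beta$ and $n$. Scales exist under $\CH$.

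\begin{prop}\label{prp:pert}
Assume $\CH$. Let $\langle y_t:t\in T\rangle$ be a $T$-tower with $T$-tower set $Y$. There are infinite sets $x_t\sub y_t$ such that, for $X:=\{x_t:t\in T\}$, the space $(X\cup\Fin)\x Y$ is not Menger.
\end{prop}

\begin{proof}
Fix a scale $\langle g_\beta:\beta<\w_1\rangle$. For $t\in T_\alpha$, pick distinct immediate successors $t^0$ and $t^1$ of $t$. Choose an infinite set $d_t\sub y_t\cap y_{t^0}$ such that $y_{t^0}\sm d_t$ is infinite and $g_\alpha\les d_t$. Put $x_t:=y_t\sm d_t$. Then $x_t$ has infinite intersection with both $y_{t^0}$ and $y_{t^1}$.

We check that $x_t\sd y_u$ is infinite for all $t,u\in T$.
\begin{itemize}
\item If $u\le t$, then $d_t\as y_u\sm x_t$.
\item If $u$ and $t$ are incomparable, then $y_u\cap x_t$ is finite.
\item If $u>t$, then $u$ is incomparable with $t^i$ for some $i$, and $x_t\cap y_{t^i}\as x_t\sm y_u$.
\end{itemize}
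As $Y\sub\roth$, it follows that $(x,y)\mapsto x\sd y$ is a continuous map from $(X\cup\Fin)\x Y$ into $\roth$. Its range contains all the sets $d_t$, and hence it is dominating.
\end{proof}

If $\{y_t:t\in T\}$ is $(U,h)$-thin, then so is the set $X$ in Proposition~\ref{prp:pert}. We will verify thinness using the following notation. Given a $T$-tower, a scale and an ultrafilter $U$, let
\[
S_\beta(U):=\{t\in T: y_t\text{ meets }[n,g_\beta(n))\text{ for $U$-many }n\}.
\]
These sets are downward closed. If all of them are countable, then $\{y_t:t\in T\}$ is $(U,\id)$-thin.

\section{Counterexamples}

In this section we assume $\CH$. Enumerate all sequences of countable families of open subsets of $\PN$ as $\langle\cU^\beta_k:k\in\w\rangle$, for $\beta<\w_1$. We construct two $T$-towers level by level, assigning $\w$ to the root. In both constructions, $Y_\beta$ is the countable set of all finite modifications of the sets $y_t$ with $t$ of height at most $\beta$.

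\begin{thm}\label{thm:one}
Assume $\CH$. There is a set of reals that is productively Scheepers in the class of all spaces, and whose product with some Rothberger set of reals is not Menger.
\end{thm}

\begin{proof}
Fix a scale $\langle g_\beta:\beta<\w_1\rangle$. Once level $\beta$ is complete, we define an open set $O_\beta\supseteq Y_\beta$. If every $\cU^\beta_k$ covers $Y_\beta$, select one member of each $\cU^\beta_k$ so as to cover $Y_\beta$, and let $O_\beta$ be the union of the selected sets. Otherwise, let $O_\beta:=\PN$. In addition to the conditions defining a $T$-tower, we maintain the following.
\begin{enumerate}
\item[(i)] $Y_\alpha\sub O_\beta$ for all $\alpha$ and $\beta$.
\item[(ii)] If $t,t'\in T_{\gamma+1}$ are distinct, then no interval $[n,g_\gamma(n))$ meets both $y_t$ and $y_{t'}$.
\end{enumerate}

Let $\alpha>0$, and suppose that the levels below $\alpha$ are complete. Choose a nondecreasing sequence $\langle\gamma_j:j\in\w\rangle$ cofinal in $\alpha$, with all $\gamma_j=\gamma$ if $\alpha=\gamma+1$. List $T_\alpha\x\alpha\x\Fin$ as $\langle(t_j,\beta_j,q_j):j\in\w\rangle$, with every triple repeated infinitely often. We will choose intervals $[a_j,b_j)$ from left to right, and put
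\[
y_t:=\bigcup\{y_{t|\gamma_j}\cap[a_j,b_j): t_j=t\}\qquad(t\in T_\alpha).
\]

At step $j$, let $t:=t_j$ and $s:=t|\gamma_j$. Choose $a_j$ such that $y_s\sm a_j\sub y_{t|\gamma_i}$ for all $i\le j$, and such that $a_j\ge g_{\gamma_j}(b_{j-1})$ if $j>0$. The finite set $p:=y_t\cap a_j$ is already determined. The set
\[
y:=\bigl(p\cup(y_s\sm a_j)\bigr)\sd q_j
\]
belongs to $Y_{\gamma_j}$, and hence to $O_{\beta_j}$. Choose $b_j$ so large that $y_s$ meets $[a_j,b_j)$ and every set agreeing with $y$ below $b_j$ belongs to $O_{\beta_j}$. This ensures that $y_t\sd q_j\in O_{\beta_j}$, and so (i) is preserved.

Each set $y_t$ is infinite, and $y_t\sm a_i\sub y_{t|\gamma_i}$ for all $i$. Distinct nodes of $T_\alpha$ use distinct intervals, so their sets are disjoint. If $\alpha=\gamma+1$ and $[n,g_\gamma(n))$ meets $[a_j,b_j)$, then $g_\gamma(n)\le g_\gamma(b_j)\le a_{j+1}$. This gives (ii) and completes the construction.

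The $T$-tower set $Y$ is Rothberger. Indeed, it suffices to consider sequences of countable covers of $Y$ by open subsets of $\PN$. Such a sequence has an index $\beta$, and $Y\sub O_\beta$ by (i).

Let $U$ be an ultrafilter, and suppose that some $S_\beta(U)$ is uncountable. By Lemma~\ref{lem:sib}, it contains siblings $t,t'\in T_{\gamma+1}$ with $\gamma\ge\beta$. Then both $y_t$ and $y_{t'}$ meet $[n,g_\gamma(n))$ for $U$-many $n$, contrary to (ii). Thus $\{y_t:t\in T\}$ is $(U,\id)$-thin for all ultrafilters $U$. Let $X$ be given by Proposition~\ref{prp:pert}. By Theorem~\ref{thm:prod}(2), the set $X\cup\Fin$ is as required.
\end{proof}

\begin{thm}\label{thm:two}
Assume $\CH$. There is a set of reals that is productively $U$-Menger in the class of all spaces for every ultrafilter $U$, and whose product with some Scheepers set of reals is not Menger.
\end{thm}

Now finitely many points must enter the selected families at the same index, and so siblings cannot be kept far apart. We let them share a block of natural numbers, in which they use different subintervals.

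\begin{lem}\label{lem:blocks}
Let $A\sub\roth$ be countable and closed under finite modifications, and let $z_0,z_1,\dotsc\in A$. Let $\cU_0,\cU_1,\dotsc$ be covers of $A$ by open subsets of $\PN$, and let $g\in\w^\w$ be increasing. There are finite families $\cV_k\sub\cU_k$, finite intervals $I_0<I_1<\dotsb$, and subintervals $J_{k,0}<\dotsb<J_{k,k}$ of each $I_k$ such that:
\begin{enumerate}
\item[(a)] every point of $A$ belongs to $\bigcup\cV_k$ for all but finitely many $k$;
\item[(b)] $g(\max J_{k,i})<\min J_{k,i+1}$ for all $i<k$;
\item[(c)] for all $l,i\le k$, the set $z_l$ meets $J_{k,i}$, and $\bigcup\cV_k$ contains every $y\sub\w$ with
\[
y\cap[\min I_k,\max J_{k,i}]=z_l\cap J_{k,i}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
At stage $k$, choose a number $a$ beyond the earlier intervals. We define $J_{k,0},\dotsc,J_{k,k}$ in turn. The left endpoint $c$ of $J_{k,i}$ is $a$ if $i=0$, and otherwise is large enough for (b).

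The finitely many sets $q\cup(z_l\sm c)$, with $q\sub a$ and $l\le k$, belong to $A$. For each of them, put into $\cV_k$ a member of $\cU_k$ containing it. Choose $e\ge c$ so large that $z_0,\dotsc,z_k$ meet $[c,e]$, and that agreeing with one of the sets $q\cup(z_l\sm c)$ on $[0,e]$ guarantees membership in $\bigcup\cV_k$. Let $J_{k,i}:=[c,e]$.

Finally, put $I_k:=[a,\max J_{k,k}]$, and enlarge $\cV_k$ to cover the first $k$ points in a fixed enumeration of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix a dominating family $\{f_\beta:\beta<\w_1\}$. For each $\beta$, list $T_\beta$ as $\langle s^\beta_l:l\in\w\rangle$, allowing repetitions.

\smallskip
\emph{Blocks and slots.} Suppose that level $\beta$ is complete, and that for each $\delta<\beta$ we have defined a function $g_\delta$ and a sequence of intervals, called $\delta$-blocks. Choose an increasing function $g_\beta$ such that $g_\beta(n)>n$ for all $n$, $f_\beta\les g_\beta$, and, for each $\delta<\beta$,
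\begin{equation}\label{eq:scale}
g_\delta\les g_\beta,\quad\text{and}\quad\max I<g_\beta(\min I)\text{ for all but finitely many $\delta$-blocks }I.
\end{equation}
The functions $g_\beta$ will form a scale.

Apply Lemma~\ref{lem:blocks} to $A=Y_\beta$, $z_l=y_{s_l^\beta}$, $g=g_\beta$ and $\cU_k=\cU_k^\beta$. If some $\cU^\beta_k$ does not cover $Y_\beta$, use $\cU_k=\{\PN\}$ for all $k$ instead. We obtain families $\cV^\beta_k$, the \emph{$\beta$-blocks} $I_k^\beta$, and their \emph{slots} $J^\beta_{k,i}$.

Let $t$ be a node of height greater than $\beta$. We say that $t$ \emph{carries} a set $E\sub\{0,\dotsc,k\}$ in the block $I^\beta_k$ if $t|\beta\in\{s_0^\beta,\dotsc,s_k^\beta\}$ and
\[
y_t\cap I_k^\beta=y_{t|\beta}\cap\bigcup_{i\in E}J^\beta_{k,i}.
\]
The node $t$ is \emph{$m$-rich} in this block if it carries a set with at least $m$ elements. Lemma~\ref{lem:blocks}(c), applied to $i=\min E$, shows that
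\begin{equation}\label{eq:rich}
\text{if $t$ is $1$-rich in $I^\beta_k$ and }y\cap I_k^\beta=y_t\cap I_k^\beta,\text{ then }y\in\textstyle\bigcup\cV_k^\beta.
\end{equation}

In addition to the conditions defining a $T$-tower, we maintain the following.
\begin{enumerate}
\item[(i)] For all $\beta$ and $m$, and each finite set $F$ of nodes of height greater than $\beta$, there are infinitely many $\beta$-blocks in which all nodes of $F$ are $m$-rich.
\item[(ii)] Let $\beta\le\gamma$, and let $t,t'\in T_{\gamma+1}$ be distinct. For all but finitely many $n$, if both $y_t$ and $y_{t'}$ meet $[n,g_\beta(n))$, then all the sets $y_u$ with $u\in T_{\gamma+1}$ omit $[g_\beta(g_\beta(n)),g_\gamma(n))$.
\end{enumerate}

\smallskip
\emph{Construction of level $\alpha>0$.} Choose a sequence $\langle\beta_j:j\in\w\rangle$ in $\alpha$ that takes every value infinitely often. Choose a nondecreasing sequence $\langle\gamma_j:j\in\w\rangle$ in $\alpha$ with $\gamma_j\ge\beta_j$, and with all $\gamma_j=\gamma$ if $\alpha=\gamma+1$. Write the sets $T_\alpha$, $\bigcup_{\delta<\alpha}T_\delta$ and $\alpha$ as increasing unions of nonempty finite sets $G_j$, $F_j$ and $C_j$, respectively.

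At step $j$, put $\beta:=\beta_j$ and $m:=(j+1)|G_j|$. Choose a $\beta$-block $B_j=I^\beta_k$ with the following properties.
\begin{enumerate}
\item[(B1)] All nodes of height greater than $\beta$ in $F_j\cup\{t|\gamma_j:t\in G_j\}$ are $m$-rich in $B_j$.
\item[(B2)] $k\ge m$, and $t|\beta\in\{s_0^\beta,\dotsc,s_k^\beta\}$ for all $t\in G_j$.
\item[(B3)] $y_{t|\gamma_j}\sm\min B_j\sub y_{t|\gamma_i}$ for all $t\in G_j$ and $i\le j$.
\item[(B4)] If $j>0$, then $\min B_j>g_{\gamma_j}(\max B_{j-1})$.
\item[(B5)] Let $\delta\in C_j$. If $\delta\le\beta$, then $g_\delta(p)\le g_\beta(p)$ for all $p\ge\min B_j$. If $\delta>\beta$, then $\max B_j<g_\delta(\min B_j)$.
\end{enumerate}
By (i) for the earlier levels, (B1) holds for infinitely many $k$. The other conditions hold for all large $k$; for (B5), use~\eqref{eq:scale}.

For $t\in G_j$, let $E(t)$ be the set carried by $t|\gamma_j$ in $B_j$ if $\gamma_j>\beta$, and let $E(t):=\{0,\dotsc,k\}$ if $\gamma_j=\beta$. Each of these sets has at least $m$ elements. We may therefore choose pairwise disjoint sets $E_j(t)\sub E(t)$ of size $j+1$, for $t\in G_j$. Define
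\[
y_t\cap B_j:=y_{t|\beta}\cap\bigcup_{i\in E_j(t)}J^\beta_{k,i}\qquad(t\in G_j),
\]
and $y_t\cap B_j:=\emptyset$ for $t\in T_\alpha\sm G_j$. The sets $y_t$ with $t\in T_\alpha$ have no elements outside $\bigcup_jB_j$.

\smallskip
\emph{Verification of the conditions.} The new sets are infinite and pairwise disjoint. For $t\in T_\alpha$, we have $y_t\cap B_j\sub y_{t|\gamma_j}$ for all $j$. By (B3), it follows that $y_t\as y_{t|\gamma_i}$ for all $i$. Thus $y_t\as y_s$ for all $s<t$.

Every node of $F_j\cup G_j$ of height greater than $\beta_j$ is $(j+1)$-rich in $B_j$. Since each $\beta<\alpha$ equals $\beta_j$ for infinitely many $j$, condition (i) is preserved.

To prove (ii), let $\alpha=\gamma+1$ and $\beta\le\gamma$, and let $t,t'\in T_\alpha$ be distinct. Take $n$ so large that $g_\beta(n)\le g_\gamma(n)$ and $n>\max B_i$ for each of the finitely many $i$ with $\beta\notin C_i$. Suppose that $p\in y_t$ and $p'\in y_{t'}$ lie in $[n,g_\beta(n))$. By symmetry, assume that $p<p'$. Let $p\in B_j$. Then $\beta\in C_j$, and by (B4),
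\begin{equation}\label{eq:next}
\min B_{j+1}>g_\gamma(\max B_j)\ge g_\gamma(n)\ge g_\beta(n).
\end{equation}
Hence $p'\in B_j$. As $E_j(t)\cap E_j(t')=\emptyset$, the points $p$ and $p'$ lie in different slots. Lemma~\ref{lem:blocks}(b) gives $p'>g_{\beta_j}(p)$.

If $\beta\le\beta_j$, then (B5) yields $p'>g_\beta(p)\ge g_\beta(n)$, a contradiction. Thus $\beta>\beta_j$, and (B5) yields
\[
\max B_j<g_\beta(\min B_j)\le g_\beta(p)\le g_\beta(g_\beta(n)).
\]
Together with~\eqref{eq:next}, this shows that $[g_\beta(g_\beta(n)),g_\gamma(n))$ meets none of the blocks $B_i$. Condition (ii) follows, and the construction is complete.

\smallskip
\emph{The $T$-tower set $Y$ is Scheepers.} Take a sequence of countable covers of $Y$ by open subsets of $\PN$, let $\beta$ be its index, and let $H\sub Y$ be finite. By Lemma~\ref{lem:blocks}(a), we have $H\cap Y_\beta\sub\bigcup\cV^\beta_k$ for all but finitely many $k$. Each point of $H\sm Y_\beta$ is a finite modification of a set $y_t$ with $t$ of height greater than $\beta$. By (i) and~\eqref{eq:rich}, we have $H\sm Y_\beta\sub\bigcup\cV^\beta_k$ for infinitely many $k$.

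\smallskip
\emph{For every ultrafilter $U$, the set $\{y_t:t\in T\}$ is $(U,h)$-thin for some $h$.} If all the sets $S_\beta(U)$ are countable, take $h:=\id$. Otherwise, fix $\beta$ such that $S_\beta(U)$ is uncountable, and let $h:=g_\beta\circ g_\beta$.

Let $g\in\w^\w$. By Lemma~\ref{lem:sib}, there are $\gamma\ge\beta$ with $g\les g_\gamma$, and siblings $t,t'\in S_\beta(U)\cap T_{\gamma+1}$. The set
\[
a:=\{n:\text{both $y_t$ and $y_{t'}$ meet }[n,g_\beta(n))\}
\]
belongs to $U$. If $u$ has height greater than $\gamma$, then $y_u\as y_{u|(\gamma+1)}$. By (ii), the set $y_u$ omits $[h(n),g(n))$ for all but finitely many $n\in a$. Only countably many nodes have height at most $\gamma$, so the assertion follows.

\smallskip
Let $X$ be given by Proposition~\ref{prp:pert}. By Theorem~\ref{thm:prod}(1), the set $X\cup\Fin$ is as required.
\end{proof}

The Scheepers set in Theorem~\ref{thm:two} cannot be $U$-Menger, since otherwise the product would be $U$-Menger as well.

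\begin{cor}
Assume $\CH$. There is a Scheepers set of reals that is not $U$-Menger for any ultrafilter $U$.\qed
\end{cor}

\section{Implications under the Continuum Hypothesis}\label{sec:CH}

We first characterize productively Menger sets by the way they lie in the Cantor space. Condition (2) below may be compared with a theorem of Just, Miller, Scheepers and Szeptycki~\cite{coc2}: a set $X\sub\PN$ is Hurewicz if and only if every $\sigma$-compact subset of $\PN\sm X$ is contained in a $G_\delta$-set disjoint from $X$.

\begin{thm}\label{thm:char}
Assume $\CH$, and let $X\sub\PN$. The following assertions are equivalent.
\begin{enumerate}
\item The set $X$ is productively Menger in the class of sets of reals.
\item Every Menger subset of $\PN\sm X$ is contained in a $G_\delta$-subset of $\PN$ disjoint from $X$.
\end{enumerate}
If they hold, then $X$ is productively Scheepers in the class of hereditarily Lindel\"of spaces.
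\end{thm}

\begin{proof}
Assume (2). Let $Y$ be a hereditarily Lindel\"of Menger space, and let $\cU_0,\cU_1,\dotsc$ be open covers of $X\x Y$. This product is Lindel\"of, so we may assume that each $\cU_n$ is a countable family of open subsets of $\PN\x Y$. The set
\[
(\PN\x Y)\sm\bigcap_n\bigcup\cU_n
\]
is an $F_\sigma$-subset of a Menger space. Its projection $B$ to $\PN$ is therefore Menger, and $B\cap X=\emptyset$. By (2), there is a $\sigma$-compact set $Z$ with $X\sub Z\sub\PN\sm B$. Every $\cU_n$ covers $Z\x Y$, which is a Menger space. This proves (1). If $Y$ is Scheepers, apply Lemma~\ref{lem:tube} to an increasing sequence of compact sets with union $Z$. This proves the final assertion.

Now assume that (2) fails. Take a Menger set $B\sub\PN\sm X$ such that every $G_\delta$-set containing $B$ meets $X$, and fix a countable dense set $D\sub B$. The map $\varphi\colon X\x B^\w\to\w^\w$ given by
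\[
\varphi(x,y)(n):=\min\bigl(x\sd y(n)\bigr)
\]
is continuous. Let $C\sub B^\w$ consist of all sequences $\sigma^\frown(b,b,\dotsc)$ with $\sigma\in D^{<\w}$ and $b\in B$. It is a countable union of copies of $B$, and hence is Menger.

\smallskip
\emph{Claim.} Let $W_0,W_1,\dotsc$ be open subsets of $B^\w$ containing $C$, and let $f\in\w^\w$ be increasing. There are $x\in X$ and $y\in\bigcap_jW_j$ such that $f\le\varphi(x,y)$.

\smallskip
Fix $\sigma\in D^{<\w}$ and $j\in\w$. Call a triple $(d,L,M)$ \emph{suitable} for $(\sigma,j)$ if $d\in D$, $L>|\sigma|$, $M\ge f(L)$, and $W_j$ contains every $y\in B^\w$ that extends $\sigma$ and equals $d$ on $[|\sigma|,L)$. Let $V_{\sigma,j}$ be the union, over all suitable triples, of the open sets $\{x: x\cap M=d\cap M\}$.

We have $B\sub V_{\sigma,j}$. Indeed, let $b\in B$. Since $\sigma^\frown(b,b,\dotsc)\in W_j$, there are $L>|\sigma|$ and $M\ge f(L)$ such that $W_j$ contains every $y\in B^\w$ extending $\sigma$ with $y(n)\cap M=b\cap M$ for all $n\in[|\sigma|,L)$. Any $d\in D$ with $d\cap M=b\cap M$ gives a suitable triple.

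Pick $x\in X\cap\bigcap_{\sigma,j}V_{\sigma,j}$, and put $\sigma_0:=\emptyset$. Given $\sigma_j$, take a triple $(d,L,M)$ suitable for $(\sigma_j,j)$ with $x\cap M=d\cap M$. Extend $\sigma_j$ by copies of $d$ to a sequence $\sigma_{j+1}$ of length $L$. For each new coordinate $n$, we have $\min(x\sd d)\ge M\ge f(n)$. Thus $y:=\bigcup_j\sigma_j$ is as claimed.

\smallskip
Let $\langle O_\alpha:\alpha<\w_1\rangle$ list the open subsets of $B^\w$ that contain $C$, and fix a scale $\langle g_\alpha:\alpha<\w_1\rangle$. By the Claim, there are $x_\alpha\in X$ and $y_\alpha\in\bigcap_{\beta\le\alpha}O_\beta$ with $g_\alpha\le\varphi(x_\alpha,y_\alpha)$. Put $Y:=C\cup\{y_\alpha:\alpha<\w_1\}$. Every open set containing the Menger set $C$ contains all but countably many points of $Y$. Hence $Y$ is a Menger set of reals. Since $\varphi[X\x Y]$ is dominating, (1) fails.
\end{proof}

The next proposition uses the method by which productivity of the Hurewicz property is derived in~\cite{ST}; see also~\cite{KSZ}. We include it for completeness and claim no originality for it.

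\begin{prop}\label{prp:US}
Assume $\CH$. In the class of sets of reals, every productively Scheepers set is productively $U$-Menger for all ultrafilters $U$.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be sets of reals such that $Y$ is $U$-Menger and $X\x Y$ is not. Refine the covers witnessing this failure by countable clopen partitions. Send each point to the sequence of indices of the pieces containing it, and take running maxima. We obtain a continuous image $Z\sub\w^\w$ of $X\x Y$ that consists of nondecreasing functions, and such that for each $g\in\w^\w$ there is $z\in Z$ with $z(n)>g(n)$ for $U$-many $n$.

Fix a scale $\langle g_\alpha:\alpha<\w_1\rangle$. Choose $z_\alpha\in Z$ such that $b_\alpha:=\{n:z_\alpha(n)>g_\alpha(g_\alpha(n))\}$ belongs to $U$, and put
\[
w_\alpha:=\w\sm\bigcup_{n\in b_\alpha}[n,g_\alpha(n)),\qquad W:=\{w_\alpha:\alpha<\w_1\}\cup\Fin.
\]
The set $\{w_\alpha:\alpha<\w_1\}$ is $(U,\id)$-thin. By Theorem~\ref{thm:prod}(1), the space $Y\x W$ is $U$-Menger, and hence Scheepers.

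All members of $W$ have infinite complement, so the formula
\[
\psi(z,w)(n):=z\bigl(\min\{k\ge n:k\notin w\}\bigr)
\]
defines a continuous map on $Z\x W$. If $k\notin w_\alpha$, then $z_\alpha(k)>g_\alpha(k)$. Thus $g_\alpha\le\psi(z_\alpha,w_\alpha)$ for all $\alpha$, and $X\x(Y\x W)$ is not Menger.
\end{proof}

Theorems~\ref{thm:one}, \ref{thm:two}, \ref{thm:char} and Proposition~\ref{prp:US} together yield the following.

\begin{cor}\label{cor:all}
Assume $\CH$. In the class of sets of reals, productively Menger sets are productively Scheepers, and productively Scheepers sets are productively $U$-Menger for all ultrafilters $U$. Neither implication can be reversed.\qed
\end{cor}

\section{Comments and open problems}

\subsection{Independence}
Zdomskyy~\cite{Zdo} proved that, in the Miller model, finite products of Menger sets of reals are Menger. A set all of whose finite powers are Menger is Scheepers~\cite{coc2}. In that model, every Menger set of reals is therefore both productively Menger and productively Scheepers in the class of sets of reals. Consequently, in this class, statements (1) and (4) of Problem~\ref{prb} are independent of $\ZFC$.

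\subsection{Open problems}
By Corollary~\ref{cor:all}, sets of reals answering the remaining two questions of~\cite{KSZ} in this class can exist only if $\CH$ fails.

\begin{prob}
In the class of sets of reals, is it provable in $\ZFC$ that productively Menger sets are productively Scheepers? Is it provable that productively Scheepers sets are productively $U$-Menger for all ultrafilters $U$?
\end{prob}

Thinness is verified using only a scale, whereas the covering properties of our $T$-tower sets rely on an enumeration of all sequences of covers.

\begin{prob}
Can $\CH$ be weakened to $\fd=\w_1$ in Theorems~\ref{thm:one} and~\ref{thm:two}?
\end{prob}

\end{document}
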